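\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\calclayout

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{sit}[thm]{Situation}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fix}{Fix}
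\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SYT}{SYT}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Versality of secant flags]{Versality of secant flags and a Gieseker--Petri theorem for curves with many marked points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a linear series on a curve with marked points $x_1,\dots,x_n$, consider the dimensions of the spans of all runs $x_a,\dots,x_b$. These numbers record the relative position of a single pair of flags on $G^r_d(C)$. We prove that this pair is versal for a general marked curve, in every characteristic. The result is a Gieseker--Petri theorem for any number of Schubert conditions along secant flags, together with ramification at two further points. We determine the dimension, singularities and nonemptiness of the resulting varieties of linear series, and also allow the runs to overlap. The main tool is a nonlinear extension of Petri's condition: no nonzero tensor with nilpotent residue operators lies in the kernel of multiplication.
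\end{abstract}

\maketitle

\section{Introduction}

The Gieseker--Petri theorem says that the variety $G^r_d(C)$ of linear series on a general curve is smooth. It has a satisfactory extension to series with Schubert conditions at one or two general points. Pflueger \cite{pfl} explained the two-point theory by a versality theorem: the two flags given by orders of vanishing move, relative to each other, in every possible way.

Three points present real obstacles. Triples of flags have moduli, and versality fails for them even in genus $0$ \cite[Example 3.4]{cp}. In positive characteristic the dimension theorem fails as well, because the Frobenius pencil on $\PP^1$ is totally ramified everywhere.

We show that both obstacles can be avoided by using \emph{secant} flags, defined by vanishing at $x_1$, at $x_1+x_2$, and so on, for general points $x_i$. Schubert conditions along any number of such flags can all be read from one auxiliary pair of flags, and that pair is versal.

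\subsection{The versality theorem}\label{ss:versality}

A \emph{marked curve} will be a smooth curve $C$ of genus $g$ with distinct points $p,x_1,\dots,x_n,q$. Fix nonnegative integers $r,d,e$. The integer $e$ bounds the ramification conditions to be imposed at $p$ and $q$; little is lost by taking $e=0$ on a first reading. Put $x_i=p$ for $i\le 0$ and $x_i=q$ for $i>n$, and write
\[
D_{[a,b]}=x_a+\dots+x_b,\qquad D=D_{[1-e,\,n+e]}=ep+x_1+\dots+x_n+eq .
\]
We consider the runs indexed by
\[
I=\{(a,b):\ 1-e\le a\le n+1,\quad 0\le b\le n+e,\quad a\le b\}.
\]
For a linear series $(L,V)\in G^r_d(C)$, the failure of such a run to impose independent conditions is measured by
\[
f_V(a,b)=\deg D_{[a,b]}-\dim V+\dim V(-D_{[a,b]}).
\]

Choose a Poincar\'e line bundle that is trivial along $p$. On $G^r_d(C)$ it gives vector bundles $\cV$ and $\cJ$ with fibers $V$ and $H^0(D,L|_D)^\vee$, and an evaluation map $\ev:\cJ\to\cV^\vee$. Let $\cJ_{\ge a}$, $\cJ_{\le b}$ and $\cJ_{[a,b]}$ be the subbundles of $\cJ$ obtained by replacing $D$ with $D_{[a,n+e]}$, $D_{[1-e,b]}$ and $D_{[a,b]}$. In $\cH=\cJ\oplus\cV^\vee$, define
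\begin{equation}\label{eq:flags}
\begin{aligned}
\cP_a&=\{(\theta,\ev\theta):\ \theta\in\cJ_{\ge a}\}&&(1-e\le a\le n+1),\\
\cQ_b&=\{(\theta,0):\ \theta\in\cJ_{\le b}\}&&(0\le b\le n+e).
\end{aligned}
\end{equation}
We call $\cP_\bullet,\cQ_\bullet$ the \emph{secant pair} of the marked curve. At $(L,V)$, the fibers of $\cP_a$ and $\cQ_b$ meet in dimension $f_V(a,b)$ if $a\le b$, and trivially otherwise.

Following \cite{cp,pfl}, a pair of flags in $\cH$ is \emph{versal} if the induced map from the frame bundle of $\cH$ to the product of two flag varieties is smooth.

\begin{thm}\label{thm:versality}
For all $g,n,r,d,e$ and in every characteristic, the secant pair of a general marked curve is versal.
\end{thm}

\subsection{The nilpotent Petri condition}

Write $C^\ast=C\setminus\{p,q\}$, $X=x_1+\dots+x_n$ and $L'=\omega_C\otimes L^\vee$. We study tensors
\begin{equation}\label{eq:tensor}
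\phi=\sum_i\sigma_i\otimes\tau_i\ \in\ H^0(C^\ast,L)\otimes H^0(C^\ast,L'(X))
\end{equation}
and their products $\mu(\phi)=\sum\sigma_i\tau_i$. In a local coordinate and trivialization at $p$, the tensor $\phi$ becomes a Laurent series $\sum\sigma_i(z)\tau_i(w)$ in two variables. Let $\nu_p(\phi)$ be the lowest total degree occurring in it, and define $\nu_q(\phi)$ in the same way. For $0\le j\le n$, define the \emph{residue operator} $N_j(\phi)$ on $H^0(C^\ast,L)$ by
\[
N_j(\phi)(\sigma)=\sum_i\sigma_i\sum_{y\in\{p,x_1,\dots,x_j\}}\Res_y(\tau_i\sigma).
\]

\begin{defn}
The tensor $\phi$ is \emph{nilpotent} if $\nu_p(\phi)\ge0$, $\nu_q(\phi)\ge0$, and each of $N_0(\phi),\dots,N_n(\phi)$ is nilpotent. A marked curve satisfies the \emph{nilpotent Petri condition} if $\mu(\phi)\neq0$ for every line bundle $L$ and every nonzero nilpotent tensor $\phi$.
\end{defn}

For $n=0$ this is the fully coupled Petri condition of \cite{pfl}. For larger $n$, the condition on the residue operators is not linear in $\phi$.

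\begin{thm}\label{thm:petri}
In every characteristic, a very general marked curve satisfies the nilpotent Petri condition. If $\deg L$ is fixed and the pole orders at $p,q$ are bounded, then a general marked curve suffices.
\end{thm}

The proof supplies explicit examples. Over $\mathbb C$, the line with marked points $0,\frac12,\frac14,\dots,\frac1{2^n},\infty$ satisfies the conclusions of all the theorems in this introduction (Example \ref{eg:two}).

\subsection{Secant degeneracy loci}

We first state the consequence for Schubert problems. Divide $x_1,\dots,x_n$ into $m$ consecutive blocks, and let $E_j^c$ be the sum of the first $c$ points of the $j$th block. Put $E_0^c=cp$ and $E_{m+1}^c=cq$. For $0\le j\le m+1$ choose integers $0\le a^j_0<\dots<a^j_r$, where for $1\le j\le m$ the $j$th block has at least $a^j_r$ points. Let $\lambda^j$ be the partition with parts $a^j_i-i$. Define, with its determinantal scheme structure,
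\[
G^r_d(C;\lambda^\bullet)=\big\{(L,V)\in G^r_d(C):\ \dim V(-E_j^{a^j_i})\ge r+1-i\ \text{ for all } i,j\big\}.
\]
Call $(i,j)$ \emph{active} if $a^j_i>a^j_{i-1}+1$, with the convention $a^j_{-1}=-1$.

For a partition $\alpha=(\alpha_0\ge\dots\ge\alpha_r\ge0)$, put $\alpha^+_i=\alpha_i+g-d+r$. Call $\alpha$ \emph{admissible} if $\sum_i\max(0,\alpha_i^+)\le g$. Let $s_\alpha$ be the Schur polynomial in $r+1$ variables.

\begin{thm}\label{thm:schubert}
For a general marked curve in any characteristic, $G^r_d(C;\lambda^\bullet)$ is empty or of pure dimension $\rho(g,r,d)-\sum_j|\lambda^j|$. It is reduced, normal and Cohen--Macaulay. It is smooth exactly where all the active inequalities are equalities.

Write $\prod_j s_{\lambda^j}=\sum_\alpha c_\alpha s_\alpha$. Then $G^r_d(C;\lambda^\bullet)$ is nonempty if and only if $c_\alpha>0$ for some admissible $\alpha$. If $\sum_j|\lambda^j|=\rho(g,r,d)$, it consists of
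\[
\sum_{\alpha\ \mathrm{admissible}}c_\alpha\cdot|\SYT(\alpha^+)|
\]
reduced points, where $\SYT$ denotes the set of standard Young tableaux.
\end{thm}

Versality also controls conditions on runs that overlap or contain one another.

\begin{defn}
A \emph{secant array} is a subset $\Pi\subseteq I$ with at least $\deg D-r-1$ elements, in which no first coordinate other than $n+1$ is repeated, and no second coordinate other than $0$ is repeated. Put
\[
f^\Pi(a,b)=\#\{(a',b')\in\Pi:\ a\le a',\ b'\le b\},\qquad
\ell(\Pi)=\sum_{(a,b)\in\Pi}\big(r+a-b+f^\Pi(a,b)\big).
\]
The \emph{secant degeneracy locus} $G^\Pi\subseteq G^r_d(C)$ is the determinantal scheme on which $f_V\ge f^\Pi$.
\end{defn}

Every $f_V$ equals $f^\Pi$ for a unique secant array. An element $(a,b)$ of this array records a linear relation among the images of $x_a,\dots,x_b$. Table \ref{tab:dots} lists some examples.

\begin{table}[ht]
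\centering
\begin{tabular}{|c|l|c|}
\hline
Element of $\Pi$ & Meaning & Contribution to $\ell(\Pi)$\\ \hline
$(1,1)$ & $x_1$ is a base point & $r+1$\\
$(1,2)$ & $x_1$ and $x_2$ have the same image & $r$\\
$(1,3)$ & $x_1,x_2,x_3$ lie on a line & $r-1$\\
$(-1,0)$ & there is a cusp at $p$ & $r$\\
$(-1,1)$ & the tangent line at $p$ passes through $x_1$ & $r-1$\\
$(1,r+2)$ & no condition & $0$\\ \hline
\end{tabular}
\medskip
\caption{Elements $(a,b)$ of a secant array with $f^\Pi(a,b)=1$.}
\label{tab:dots}
\end{table}

\begin{thm}\label{thm:arrays}
For a general marked curve in any characteristic and any secant array $\Pi$, the scheme $G^\Pi$ is empty or of pure dimension $\rho(g,r,d)-\ell(\Pi)$. Locally in the smooth topology it is a Schubert variety in a flag variety, so it is reduced, normal and Cohen--Macaulay. The open subscheme on which $f_V=f^\Pi$ is smooth and dense.
\end{thm}

Proposition \ref{prop:class} determines when $G^\Pi$ is nonempty, and counts its points when it is finite.

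\subsection{Related work on linear series with Schubert conditions}

The unmarked smoothness theorem is due to Gieseker \cite{gie}. For ramification at two points, smoothness theorems appear in \cite{cop,pfl,tei}; this is the case $m=0$ of Theorem \ref{thm:schubert}. Eisenbud and Harris \cite{eh86} proved the dimension theorem for ramification at any number of points in characteristic $0$. By specialization, this gives the dimension statement of Theorem \ref{thm:schubert} in that characteristic. The new content of Theorem \ref{thm:schubert} is the description of the singularities for arbitrarily many flags, and the validity of the whole statement in positive characteristic.

Secant conditions on the rational normal curve go back to Castelnuovo and Severi. That general chords impose Schubert conditions of the expected codimension was isolated as a conjecture by Kleiman \cite{kle} and proved by Griffiths and Harris \cite{gh}. For finite Schubert problems in genus $0$ over $\mathbb C$, reducedness for general secant flags follows from the theorem of Mukhin, Tarasov and Varchenko \cite{mtv}, as observed in \cite{secant}. For finite problems and entirely general flags, Vakil \cite{vak} proved reducedness in all characteristics. Rank conditions on runs of columns of a matrix define the interval positroid varieties of Knutson \cite{knu}, and the construction \eqref{eq:flags} is modeled on his comparison of these with Schubert varieties.

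The coupled Petri theorem and the infinitesimal criterion for versality in \cite{pfl} are inputs to our proof. The use of valuations of tensors originates in \cite{eh83}, and piecewise linear functions were brought to the Petri problem in \cite{jp}. Sottile \cite{sot} obtained transversality in Schubert calculus by letting points collide at separated rates. The ingredient added here is the nilpotence of the residue operators, which forbids a certain Newton polygon to have a horizontal edge.

Two neighboring questions are not settled here. We do not prove smoothness for ramification at three or more points in characteristic $0$ (see Remark \ref{rem:limit}). We also keep the secant divisors general. For moving divisors, the dimension theorem in characteristic $0$ is due to Farkas \cite{far}, and the smoothness question is raised by Cela and Lian \cite{cl}.

\subsection{Conventions}

Outside Section \ref{sec:collide} we work over an algebraically closed field $k$. Curves are proper and geometrically connected. We write $\rho(g,r,d)=g-(r+1)(g-d+r)$ and $V(-E)=V\cap H^0(C,L(-E))$. Flags may be partial. ``Very general'' means outside a countable union of proper closed subsets.

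\subsection{Outline of the paper}

Section \ref{sec:collide} contains the main argument, which constructs marked curves satisfying the nilpotent Petri condition. Section \ref{sec:flags} treats the linear algebra of the flags \eqref{eq:flags}. Section \ref{sec:deform} converts a failure of versality into a nilpotent tensor. Theorems \ref{thm:versality} and \ref{thm:petri} are proved in Section \ref{sec:proofs}, and Theorems \ref{thm:schubert} and \ref{thm:arrays} in Section \ref{sec:loci}.

\section{Colliding marked points}\label{sec:collide}

Recall from \cite{pfl} that $(C,p,q)$ satisfies the \emph{fully coupled Petri condition} if, for every $L$, multiplication is injective on
\[
T^L_{p,q}=\sum_{a,b\in\ZZ}H^0(C,L(-ap-bq))\otimes H^0(C,L'(ap+bq)).
\]
A very general twice-marked curve satisfies this condition in every characteristic \cite[Theorem 1.4]{pfl}. In genus $0$ it is automatic, since $T^L_{p,q}=0$ by degrees. We start from such a curve and let $n$ more points approach $p$ at $n$ different rates.

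\begin{sit}\label{sit:collide}
Let $R$ be a complete discrete valuation ring, possibly of mixed characteristic, with fraction field $K$, uniformizer $t$ and valuation $v$, where $v(t)=1$. Let $\cC\to\Spec R$ be a family of smooth curves with disjoint sections $P,Q$. Let $X_1,\dots,X_n$ be sections meeting $P$ with finite intersection multiplicities
\[
m_1>m_2>\dots>m_n>0 .
\]
Denote the generic fiber by $(C,p,x_1,\dots,x_n,q)$ and the special fiber by $(C_0,p_0,q_0)$.
\end{sit}

\begin{thm}\label{thm:collide}
In Situation \ref{sit:collide}, suppose that the geometric special fiber satisfies the fully coupled Petri condition. Then the geometric generic fiber satisfies the nilpotent Petri condition.
\end{thm}

We will use the hypothesis through the following observation.

\begin{lemma}\label{lem:coupled}
On any twice-marked smooth curve, a tensor $\phi\in H^0(C^\ast,L)\otimes H^0(C^\ast,L')$ with $\nu_p(\phi)\ge0$ and $\nu_q(\phi)\ge0$ belongs to $T^L_{p,q}$.
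\end{lemma}

\begin{proof}
Two flags in a vector space have a common adapted basis. So we can write $\phi=\sum c_{ij}\sigma_i\otimes\tau_j$, where the $\sigma_i$ have distinct orders at $p$ and distinct orders at $q$, and likewise the $\tau_j$. The leading monomials of the $\sigma_i(z)\tau_j(w)$ at $p$ are distinct, so $\nu_p(\phi)$ is the least value of $\ord_p\sigma_i+\ord_p\tau_j$ with $c_{ij}\ne0$. The same holds at $q$. Hence each term lies in the summand of $T^L_{p,q}$ with $(a,b)=(\ord_p\sigma_i,\ord_q\sigma_i)$.
\end{proof}

For the rest of the section, assume the hypothesis of Theorem \ref{thm:collide}, and suppose that $\phi=\sum\sigma_i\otimes\tau_i$ is a nonzero nilpotent tensor on the geometric generic fiber with $\mu(\phi)=0$. A finite extension of $K$ multiplies all the $m_j$ by the same number, so we may assume that $L$ and $\phi$ are defined over $K$.

\subsection{The Newton polygon of a tensor}

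Since $\cC$ is regular, $L$ extends to a line bundle $\cL$ on $\cC$. Put $\cL'=\omega_{\cC/R}\otimes\cL^\vee$. Near $p_0$, choose a trivialization of $\cL$ and an equation $z$ for $P$. The completed local ring at $p_0$ is $R[[z]]$, and $X_j$ is given by $z=\xi_j$ with $v(\xi_j)=m_j$. We use $w$ for a second copy of $z$, and put
\[
\cA=R[[z]][z^{-1},t^{-1}],\qquad \Delta(w)=\prod_{j=1}^n(w-\xi_j).
\]
Each $\sigma_i$ is an element of $\cA$. Because $\tau_i$ has at most simple poles at the $x_j$, it has the form $h_i(w)\,dw/(w\Delta(w))$ with $h_i\in\cA$. Thus
\begin{equation}\label{eq:F}
\phi=\frac{F(z,w)}{\Delta(w)}\,\frac{dw}{w},\qquad F(z,w)=\sum_i\sigma_i(z)h_i(w)=\sum_{a,b}F_{ab}z^aw^b\neq0 .
\end{equation}
On the nonzero terms of $F$, the integers $a$, $b$ and $v(F_{ab})$ are bounded below. For real $s>0$ define
\[
h(s)=\min_{a,b}\big(v(F_{ab})+(a+b)s\big)-\sum_{j=1}^n\min(s,m_j).
\]
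This measures the size of $\phi$ when both of its arguments lie on the circle $v(z)=s$.

\begin{lemma}\label{lem:flat}
The function $h$ is constant on some nonempty open interval.
\end{lemma}

\begin{proof}
Let $a_\ast$ be the lowest total degree among the terms of $F$ whose coefficients have minimal valuation. Terms of total degree greater than $a_\ast$ never attain the minimum in the definition of $h$. So that minimum is a concave piecewise linear function with finitely many pieces and integer slopes. The $m_j$ are distinct. Therefore the slopes of $h$ are integers, and \emph{the slope increases by at most $1$ at each break point}. It suffices to show that the first slope is at most $0$ and the last is positive.

The last slope is the lowest total degree in $F$. By \eqref{eq:F} this is $\nu_p(\phi)+1$, which is positive.

The first slope is $a_\ast-n$. Let $U$ and $U'$ be the spans of the $\sigma_i$ and of the $\tau_i$. The elements that are regular, as sections of $\cL$ and $\cL'$, at the generic point of $C_0$ form lattices $U_R\subset U$ and $U'_R\subset U'$. All the $X_j$ specialize to $p_0$, so restriction gives injections
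\[
U_R/tU_R\hookrightarrow H^0(C_0^\ast,L_0),\qquad U'_R/tU'_R\hookrightarrow H^0(C_0^\ast,L_0'),
\]
where $L_0=\cL|_{C_0}$. Rescale $\phi$ to be a primitive element of $U_R\otimes U'_R$. Its reduction $\phi_0$ is then a nonzero tensor on $C_0$ with $\mu(\phi_0)=0$. The expansion of $\phi$ along $Q$ has no terms of negative total degree, so $\nu_{q_0}(\phi_0)\ge0$. By Lemma \ref{lem:coupled} and the coupled Petri condition, $\nu_{p_0}(\phi_0)\le-1$. On the other hand, $\Delta$ reduces to $w^n$, so reducing \eqref{eq:F} gives $\nu_{p_0}(\phi_0)=a_\ast-n-1$. Hence $a_\ast-n\le0$.
\end{proof}

\subsection{Residues on a circle}

Fix an irrational number $s$ in an open interval on which $h$ is constant, and let $j$ be the number of indices $i$ with $m_i>s$. The marked points inside the circle $v(z)=s$ are $p,x_1,\dots,x_j$.

Let $\cA_s\supset\cA$ be the ring of series $f=\sum_{a\in\ZZ}f_az^a$ over $K$ with $v(f_a)+as\to\infty$ as $|a|\to\infty$. It is complete for the valuation $v_s(f)=\min_a(v(f_a)+as)$. Since $s$ is irrational, a nonzero $f$ has exactly one term attaining this minimum, its \emph{leading term}. For series in two variables, define $v_s$ in the same way using total degree. Geometric series invert each $w-\xi_i$ in $\cA_s$, and
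\begin{equation}\label{eq:Delta}
\frac1{\Delta(w)}=\gamma w^{-j}(1+\eta),\qquad \gamma=\prod_{i>j}(-\xi_i)^{-1},\qquad v_s(\eta)>0 .
\end{equation}
Write $\CT$ for the constant term in $w$.

\begin{lemma}\label{lem:residue}
For $f\in\cA$, the sum of the residues of $f(w)\,dw/(w\Delta(w))$ at $0,\xi_1,\dots,\xi_j$ equals $\CT(f/\Delta)$, computed in $\cA_s$.
\end{lemma}

\begin{proof}
By Weierstrass division and partial fractions, $f/(w\Delta)$ is the sum of an element of $R[[w]][t^{-1}]$, a polynomial in $w^{-1}$, and terms $b_i/(w-\xi_i)$. In $\cA_s$, the coefficient of $w^{-1}$ in $1/(w-\xi_i)$ is $1$ if $m_i>s$ and $0$ if $m_i<s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:collide}]
Put $G(z,w)=F(z,w)/\Delta(w)$, and define an operator $\widehat N$ on $\cA_s$ by
\[
\widehat Nf=\CT\big(G(z,w)f(w)\big)=\sum_i\sigma_i(z)\,\CT(h_if/\Delta).
\]
Its image lies in the span $U$ of the $\sigma_i$. By Lemma \ref{lem:residue}, it agrees on $U$ with $N_j(\phi)$. Hence $\widehat N$ is nilpotent.

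The terms of $F$ that attain $v_s(F)$ all have the same total degree, and this degree is $j$ because $h'(s)=0$. By \eqref{eq:Delta},
\[
G=\sum_{a\in\Lambda}c_az^aw^{-a}+G_1,
\]
where $\Lambda$ is finite and nonempty, $v(c_a)=h(s)$ for all $a\in\Lambda$, and $v_s(G_1)>h(s)$. For $f\neq0$ we therefore have
\[
\widehat Nf=\sum_{a\in\Lambda}c_af_az^a+\CT(G_1f),\qquad v_s\big(\CT(G_1f)\big)>h(s)+v_s(f).
\]
Fix $a\in\Lambda$. If $f$ has leading term $f_az^a$, this shows that $\widehat Nf$ has leading term $c_af_az^a$. So no power of $\widehat N$ kills $z^a$, a contradiction.
\end{proof}

\begin{rem}\label{rem:limit}
If the $\tau_i$ had poles of higher order at some $x_j$, the slope of $h$ could increase by more than $1$ at $m_j$ and skip the value $0$. This is why the argument does not allow ramification conditions at a third point.
\end{rem}

\section{Versality of a pair of flags}\label{sec:flags}

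\subsection{The infinitesimal criterion}

Let $S$ be a scheme of finite type over $k$ with two flags $\cP_\bullet,\cQ_\bullet$ in a vector bundle $\cH$. Denote their fibers at a point $x$ by $P_\bullet,Q_\bullet,H$. Let $\Fix P$ be the space of endomorphisms of $H$ preserving $P_\bullet$, and put $M_x=\End H/(\Fix P+\Fix Q)$.

\begin{fact}[{\cite[Lemmas 4.2 and 4.3, Proposition 4.5]{pfl}}]\label{fact:versal}
\ 
\begin{enumerate}
\item There is a linear map $\delta_x:T_xS\to M_x$, computed as follows. Over a given tangent vector, choose any trivialization of $\cH$ in which $\cQ_\bullet$ is constant, write $\cP_\bullet=(1+\eps\psi)P_\bullet$, and take the class of $\psi$.
\item The pair is versal if and only if $S$ is smooth and every $\delta_x$ is surjective.
\item Let $\ell\otimes\theta\in H^\vee\otimes H$ act on $\End H$ by $\psi\mapsto\ell(\psi\theta)$. Then
\[
M_x^\vee=\sum_{a,b}(P_a+Q_b)^\perp\otimes(P_a\cap Q_b).
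\]
\end{enumerate}
\end{fact}

\subsection{The flags of a linear map}

Let $J=H^0(D,\cO_D)^\vee$, with its subspaces $J_{\ge a}$, $J_{\le b}$ and $J_{[a,b]}$. Take $a,b$ in the ranges of \eqref{eq:flags}. If $a\le b$, then $J_{\ge a}\cap J_{\le b}=J_{[a,b]}$ and $J_{\ge a}+J_{\le b}=J$. If $a>b$, then $J_{\ge a}\cap J_{\le b}=0$.

Let $V$ be a vector space of dimension $r+1$, and put $A=\Hom(J,V^\vee)$. Replacing $\ev$ by $u\in A$ in \eqref{eq:flags} defines two flags in $H=J\oplus V^\vee$, and hence a pair of flags over the affine space $A$. We regard $A$ as a subspace of $\End H$, extending maps by zero on $V^\vee$. Define
\[
\cK(u)=\sum_{(a,b)\in I}u(J_{[a,b]})^\perp\otimes\ker\big(u|_{J_{[a,b]}}\big)\ \subseteq\ V\otimes J=A^\vee .
\]

\begin{lemma}\label{lem:linear}
For every $u\in A$, the map $A\to M_u$ is surjective, and the image of its transpose lies in $\cK(u)$. The pair of flags over $A$ is versal.
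\end{lemma}

\begin{proof}
All endomorphisms that vanish on $J$ lie in $\Fix Q$, so $M_u$ is spanned by $A$ and $\End J$. Apply Fact \ref{fact:versal}(3) to the flags $J_{\ge a}$ and $J_{\le b}$ in $J$. Every summand vanishes, so $\End J$ is spanned by endomorphisms preserving one of these two flags. If $\psi$ preserves the $J_{\le b}$, then $\psi\in\Fix Q$. If $\psi$ preserves the $J_{\ge a}$, then $\psi+u\psi\in\Fix P$, so $\psi$ has the same class as $-u\psi\in A$. This proves surjectivity.

The transpose sends $\ell\otimes\theta$ to $\ell|_{V^\vee}\otimes\theta$. For $(a,b)\in I$ we have $P_a\cap Q_b=\ker(u|_{J_{[a,b]}})$ and $P_a+Q_b\supseteq 0\oplus u(J_{[a,b]})$, while $P_a\cap Q_b=0$ for the other pairs. So the image lies in $\cK(u)$.

Finally, replacing $u$ by $u+\eps\dot u$ fixes $Q_\bullet$ and replaces $P_\bullet$ by $(1+\eps\dot u)P_\bullet$. Thus $\delta_u$ is the map $A\to M_u$, and the pair is versal.
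\end{proof}

\section{First-order deformations of the secant pair}\label{sec:deform}

Let $x=(L,V)$ be a point of $G^r_d(C)$, on any marked curve. The residue pairing identifies the fiber $J$ of $\cJ$ at $x$ with the space $H^0(L'(D)/L')$ of principal parts, and $J_{[a,b]}$ with the principal parts bounded by $D_{[a,b]}$. Put $u=\ev_x$. An element of $\cK(u)$ has the form
\begin{equation}\label{eq:kappa}
\kappa=\sum_i\sigma_i\otimes\theta_i,\qquad \sigma_i\in V(-D_{[a_i,b_i]}),\quad\theta_i\in J_{[a_i,b_i]},\quad(a_i,b_i)\in I,
\end{equation}
where $\sum_y\Res_y(\sigma\theta_i)=0$ for all $\sigma\in V$ and all $i$.

The next lemma is the reason for imposing conditions only on runs of consecutive points.

\begin{lemma}\label{lem:nilpotent}
If the principal part of $\phi\in V\otimes H^0(C,L'(D))$ lies in $\cK(u)$, then $\phi$ is nilpotent.
\end{lemma}

\begin{proof}
Write the principal part as in \eqref{eq:kappa}. At $p$, each $\sigma_i$ vanishes to at least the order of the pole of $\theta_i$. The rest of the expansion of $\phi$ is a power series. So $\nu_p(\phi)\ge0$, and similarly $\nu_q(\phi)\ge0$.

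Fix $0\le j\le n$. The image of $N_j(\phi)$ lies in $V$, so it is enough to consider its action on $V$. There it is given by
\[
\sigma\longmapsto\sum_i c_i(\sigma)\,\sigma_i,\qquad c_i(\sigma)=\sum_{y\in\{p,x_1,\dots,x_j\}}\Res_y(\sigma\theta_i).
\]
Filter $V$ by the subspaces $V_a=V(-D_{[a,j]})$, so that
\[
V=V_{j+1}\supseteq V_j\supseteq\dots\supseteq V_{1-e},
\]
and put $V_{-e}=0$. Let $\sigma\in V_a$, with $1-e\le a\le j+1$. If $a_i\ge a$, then $\sigma\theta_i$ has no pole at $p,x_1,\dots,x_j$, so $c_i(\sigma)=0$. If $b_i\le j$, then $c_i(\sigma)$ is the sum of all the residues of $\sigma\theta_i$, which is again $0$. For the remaining indices, $a_i<a$ and $b_i>j$, so $\sigma_i\in V_{a-1}$. (When $a=1-e$ there are no remaining indices.) Therefore $N_j(\phi)V_a\subseteq V_{a-1}$ for all $a$.
\end{proof}

\begin{prop}\label{prop:obstruction}
If $\delta_x$ is not surjective, then there is a nonzero nilpotent tensor $\phi\in V\otimes H^0(C,L'(D))$ with $\mu(\phi)=0$.
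\end{prop}

\begin{proof}
We first describe tangent vectors to $G^r_d(C)$. Choose a basis $v_0,\dots,v_r$ of $V$ and a point $o$ outside $D$. A class in $H^1(C,\cO_C)$ is represented by a rational function $\beta$, viewed near $o$, and gives a deformation of $L$ that is trivialized over $C\setminus\{o\}$. A lift of $v_i$ to this deformation is given by a section $\dot v_i\in H^0(C\setminus\{o\},L)$ such that $\dot v_i-\beta v_i$ is regular at $o$. By Serre duality, all the $v_i$ lift if and only if
\begin{equation}\label{eq:lifts}
\Res_o(\beta\omega)=0\quad\text{for all }\omega\in\mu\big(V\otimes H^0(C,L')\big).
\end{equation}
These data trivialize $\cJ$ and $\cV$ over the tangent vector, and the derivative of $\ev$ is the transpose of $v_i\mapsto\dot v_i|_D$.

Take a nonzero element of $M_x^\vee$ that annihilates the image of $\delta_x$. By Lemma \ref{lem:linear} it gives a nonzero $\kappa=\sum v_i\otimes\kappa_i\in\cK(u)$ such that
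\begin{equation}\label{eq:annihilate}
\sum_i\sum_{y\in D}\Res_y(\dot v_i\kappa_i)=0
\end{equation}
for all $\beta$ and $\dot v_i$ as above.

First take $\beta=0$, so that the $\dot v_i$ are arbitrary elements of $H^0(C,L)$. Then \eqref{eq:annihilate} says that each $\kappa_i$ annihilates $H^0(C,L)$. By Serre duality, $\kappa_i$ is the principal part of some $\tau_i\in H^0(C,L'(D))$. Put $\phi_1=\sum v_i\otimes\tau_i$. The differential $\mu(\phi_1)$ is regular, because each product $\sigma_i\theta_i$ in \eqref{eq:kappa} is regular.

Now take any $\beta$ satisfying \eqref{eq:lifts}. Apply the residue theorem to $\sum\dot v_i\tau_i$. Together with \eqref{eq:annihilate}, it gives
\[
0=\Res_o\sum_i\dot v_i\tau_i=\Res_o\big(\beta\,\mu(\phi_1)\big).
\]
So $\mu(\phi_1)$ is annihilated by the annihilator of $\mu(V\otimes H^0(C,L'))$. That is, $\mu(\phi_1)=\mu(\phi_2)$ for some $\phi_2\in V\otimes H^0(C,L')$. The tensor $\phi=\phi_1-\phi_2$ has $\mu(\phi)=0$ and principal part $\kappa\ne0$. It is nilpotent by Lemma \ref{lem:nilpotent}.
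\end{proof}

\begin{cor}\label{cor:petriVersal}
Suppose that $\mu(\phi)\ne0$ for every $L\in\Pic^d(C)$ and every nonzero nilpotent $\phi\in H^0(C,L)\otimes H^0(C,L'(D))$. Then $G^r_d(C)$ is empty or smooth of pure dimension $\rho(g,r,d)$, and the secant pair is versal.
\end{cor}

\begin{proof}
By Lemma \ref{lem:nilpotent}, every element of $V\otimes H^0(C,L')$ is nilpotent. So the ordinary Petri map is injective, which gives the first claim by \cite[Proposition IV.4.1]{acgh}. The second follows from Proposition \ref{prop:obstruction} and Fact \ref{fact:versal}.
\end{proof}

\section{Proof of the versality theorem}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:petri}]
Twisting $L$ by a multiple of $p$ changes neither the space \eqref{eq:tensor} nor $\mu$, $\nu_p$, $\nu_q$ and $N_j$. So we may assume $\deg L=g-1$. It suffices to show, for each integer $B\ge g$, that a general marked curve has no such $L$ with a nonzero nilpotent tensor in the kernel of $\mu$ on
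\[
H^0(C,L(Bp+Bq))\otimes H^0(C,L'(X+Bp+Bq)).
\]
In a family of marked curves, these spaces form a vector bundle over the relative $\Pic^{g-1}$. The conditions $\mu(\phi)=0$ and $\nu_p(\phi),\nu_q(\phi)\ge0$ are closed and homogeneous. So is the nilpotence of $N_j(\phi)$, which can be tested on $H^0(C,L(Bp+Bq))$. The marked curves that carry such a tensor are therefore the image of a proper scheme, and form a closed subset of the base.

Since $\cM_{g,n+2}$ is irreducible, it remains to find one marked curve outside this subset, over some algebraically closed extension of $k$. Let $k'\supseteq k$ be uncountable and algebraically closed. By \cite[Theorem 1.4]{pfl}, some $(C_0,p_0,q_0)$ of genus $g$ over $k'$ satisfies the fully coupled Petri condition. Take the constant family over $k'[[t]]$, and define $X_j$ by $z=t^{n+1-j}$, where $z$ is a local coordinate at $p_0$. Theorem \ref{thm:collide} applies.
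\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:versality}]
For fixed $d$ and $e$, the hypothesis of Corollary \ref{cor:petriVersal} involves bounded pole orders. It holds for a general marked curve by Theorem \ref{thm:petri}.
\end{proof}

\begin{eg}\label{eg:two}
Apply Theorem \ref{thm:collide} to $\PP^1$ over $\ZZ_2$, with $P=0$, $Q=\infty$ and $X_j=2^{n+1-j}$. After rescaling the coordinate, we find that $(\PP^1,0,2^{-1},\dots,2^{-n},\infty)$ satisfies the nilpotent Petri condition over $\overline{\mathbb Q}_2$. The condition asserts the emptiness of certain schemes of finite type over $\mathbb Q$, so it also holds over $\mathbb C$. Hence all the secant pairs of this marked curve are versal.

Now take $n=2g$ and glue $x_{2i-1}$ to $x_{2i}$ for each $i$, obtaining a $g$-nodal curve $Y$. Let $\phi$ lie in the kernel of the Petri map of a line bundle $L$ on $Y$, and pull it back to $\PP^1$. The operators $N_j(\phi)$ have image in $H^0(Y,L)$. On that space they vanish for even $j$, since the residues at the two branches of a node cancel. For odd $j$ they have rank at most $1$ and trace $\Res_{x_j}\mu(\phi)=0$. So $\phi$ is nilpotent, and hence zero. Thus every line bundle on this explicit curve has injective Petri map.
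\end{eg}

\section{Secant degeneracy loci}\label{sec:loci}

In this section the marked curve is general, $S=G^r_d(C)$, and $A=\Hom(J,V^\vee)$ is the affine space of Section \ref{sec:flags}.

\subsection{Geometry of secant degeneracy loci}

Fix any collection of lower bounds on the numbers $\dim P_a\cap Q_b$, for $(a,b)\in I$. The minors of the maps $P_a\to H/Q_b$ define a closed subscheme of the product of the two flag varieties, as well as closed subschemes $Z_S\subseteq S$ and $Z_A\subseteq A$. On $S$ and $A$ one obtains the same ideals from the maps $J_{[a,b]}\to V^\vee$, because $J_{\ge a}/J_{[a,b]}\to J/J_{\le b}$ is an isomorphism.

\begin{lemma}\label{lem:model}
Let $x\in Z_S$, and let $u\in Z_A$ be the map $\ev_x$, written in trivializations of $V$ and $L|_D$. Then $Z_S$ at $x$ and $Z_A$ at $u$ have the same codimension, and are isomorphic locally in the smooth topology.
\end{lemma}

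\begin{proof}
By Theorem \ref{thm:versality} and Lemma \ref{lem:linear}, the frame bundles over $S$ and over $A$ both map smoothly to the product of flag varieties. Their fiber product is smooth over both $S$ and $A$. It has a point over $(x,u)$, and the preimages of $Z_S$ and $Z_A$ in it coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arrays}]
Consider two flags in $H$ with the dimensions of \eqref{eq:flags}, and a basis adapted to both. To each basis vector in $P_{1-e}\cap Q_{n+e}$, attach the largest $a$ and the smallest $b$ for which it lies in $P_a\cap Q_b$. The resulting multiset of pairs determines the relative position of the flags.

The spaces $P_{n+1}$ and $Q_0$ have dimension $e$, the later steps of both flags have dimension $1$, and $P_{1-e}$ and $Q_{n+e}$ have dimension $\deg D$ and codimension $r+1$. It follows that secant arrays correspond exactly to the relative positions in which $P_a\cap Q_b=0$ for $a>b$. In the position given by $\Pi$, we have $\dim P_a\cap Q_b=f^\Pi(a,b)$.

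Let $O_\Pi$ be the orbit of pairs in this position. By Fact \ref{fact:versal}(3) and the adapted basis, its codimension is
\[
\sum_{(a,b)\in\Pi}\dim(P_a+Q_b)^\perp=\sum_{(a,b)\in\Pi}\big(r+1-(b-a+1)+f^\Pi(a,b)\big)=\ell(\Pi).
\]
Its closure is a locally trivial bundle of Schubert varieties over one of the flag varieties. It is cut out as a scheme by the conditions $\dim P_a\cap Q_b\ge f^\Pi(a,b)$ \cite{ful92}, and it is normal and Cohen--Macaulay \cite[Chapter 3]{bk}. The frame bundle over $G^\Pi$ is the preimage of $\overline{O}_\Pi$ under a smooth map, and the preimage of $O_\Pi$ is the locus where $f_V=f^\Pi$. All the assertions follow.
\end{proof}

\subsection{The numerical class}

Suppose that $Z_A$ is Cohen--Macaulay of pure codimension $c$. It is invariant under $\GL(V)$, so it has an equivariant Chow class
\[
[Z_A]=\sum_{|\alpha|=c}c_\alpha s_\alpha ,
\]
a symmetric polynomial in the Chern roots of $V^\vee$. The $c_\alpha$ are nonnegative. Indeed, after adjoining many unconstrained columns to the matrices in $Z_A$, they become the Schubert coefficients of an effective cycle in a Grassmannian. For a secant array with $e=0$, this cycle is an interval positroid variety, and \cite{knu} gives a combinatorial rule for the $c_\alpha$.

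Let $G_\alpha\subseteq S$ be the locus of series with ramification at least $\alpha$ at $p$. We use two known facts, valid in every characteristic. First, $G_\alpha$ is nonempty exactly when $\alpha$ is admissible, and it then has pure codimension $|\alpha|$ \cite[Theorem 1.1]{cop}. Second, if $\alpha$ is admissible and $|\alpha|=\rho(g,r,d)$, then $\alpha^+$ is a partition of $g$ and
\[
\deg G_\alpha=g!\,\det\left(\frac1{(\alpha^+_i+j-i)!}\right)_{0\le i,j\le r}=|\SYT(\alpha^+)|.
\]
This is the pointed Castelnuovo number, given by the Kempf--Laksov formula \cite{kl}; see also \cite{ft}.

\begin{prop}\label{prop:class}
The cycle $[Z_S]$ is numerically equivalent to $\sum_\alpha c_\alpha[G_\alpha]$. In particular, $Z_S$ is nonempty if and only if $c_\alpha>0$ for some admissible $\alpha$. If $c=\rho(g,r,d)$, then
\[
\deg Z_S=\sum_{\alpha\ \mathrm{admissible}}c_\alpha\,|\SYT(\alpha^+)| .
\]
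\end{prop}

\begin{proof}
The bundle $\Hom(\cJ,\cV^\vee)$ has fiber $A$ and structure group $\GL(V)\times H^0(D,\cO_D^\times)$, and this group preserves $Z_A$. The scheme $Z_S$ is the preimage of the associated $Z_A$-bundle under the section $\ev$. It has codimension $c$ by Lemma \ref{lem:model}, and $Z_A$ is Cohen--Macaulay. So $[Z_S]$ is obtained by evaluating the equivariant class of $Z_A$ on $S$ \cite[Proposition 7.1]{ful98}.

The second factor of the group is an extension of a torus by a unipotent group. It contributes only the first Chern classes of the restrictions of the Poincar\'e bundle to the marked points. These are numerically trivial, since the restriction to $p$ is trivial and $C$ is connected. Hence $[Z_S]\equiv\sum c_\alpha s_\alpha(\cV^\vee)$. For the same reason, the formula of \cite{kl} gives $[G_\alpha]\equiv s_\alpha(\cV^\vee)$. The remaining claims follow because a nonzero effective cycle on a projective variety has positive degree.
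\end{proof}

This applies to $G^\Pi$, for which $Z_A$ is Cohen--Macaulay by the versality of the pair over $A$. It also completes the analysis of Schubert problems.

\begin{proof}[Proof of Theorem \ref{thm:schubert}]
Take $e\ge\max(a^0_r,a^{m+1}_r)$. Each nonzero divisor $E^c_j$ in the definition of $G^r_d(C;\lambda^\bullet)$ is then $D_{[a,b]}$ for some $(a,b)\in I$. So $G^r_d(C;\lambda^\bullet)$ is one of the schemes $Z_S$.

Decompose $J=J_0\oplus\dots\oplus J_{m+1}$ according to $p$, the $m$ blocks, and $q$. The $j$th set of conditions involves only the restriction of $u$ to $J_j$. Therefore
\[
Z_A=Z_0\times\dots\times Z_{m+1},\qquad Z_j\subseteq\Hom(V,J_j^\vee).
\]
Taking graphs identifies $\Hom(V,J_j^\vee)$ with an open subset of the Grassmannian of $(r+1)$-planes in $V\oplus J_j^\vee$. It identifies $Z_j$ with an open subset of the Schubert variety of $\lambda^j$, for the flag whose codimension $c$ member is defined by vanishing on $E_j^c$. Thus $Z_j$ is reduced, normal and Cohen--Macaulay of codimension $|\lambda^j|$, and has class $s_{\lambda^j}$. It is smooth exactly where its active inequalities are equalities \cite[Proposition 2.5]{cop}.

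Taking the product and applying Lemma \ref{lem:model} proves the first paragraph of the theorem. Since $[Z_A]=\prod_j s_{\lambda^j}$, the second follows from Proposition \ref{prop:class}.
\end{proof}

\end{document}
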